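% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\pagewidth{30pc}
\pageheight{45pc}

\def\a{{\alpha}}
\def\be{{\beta}}
\def\g{{\gamma}}
\def\d{{\delta}}
\def\e{{\varepsilon}}
\def\la{{\lambda}}
\def\bu{{\bold u}}
\def\bv{{\bold v}}
\def\bs{{\bold s}}
\def\hgt{\operatorname{ht}}

\topmatter
\title A sharp bound for commutation classes in Coxeter groups
\endtitle

\abstract Green and Losonczy proved that an element $w$ of a simply
laced Coxeter group has at most $2^{N(w)}$ commutation classes, where
$N(w)$ counts its contractible inversion triples. We replace this bound
by $2^{c(w)}\la^{N(w)-c(w)}$, where $c(w)$ is the number of connected
components formed by the triples and $\la=1.6634\ldots$. The new bound
extends to every Coxeter group. For all values of $N$ and $c$, it is
attained to within a factor of $0.7$ in some simply laced group. We also
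characterize the maximally clustered elements by their number of
commutation classes.
\endabstract
\endtopmatter

\document

\head 1. Introduction \endhead

The reduced expressions for an element $w$ of a Coxeter group fall into
commutation classes, and long braid relations lead from one class to
another. In a simply laced group, each such relation reverses a triple
of roots, called a contractible inversion triple of $w$. Green and
Losonczy \cite{6} showed that if there are $N(w)$ such triples, then $w$
has at most $2^{N(w)}$ commutation classes. They proved that equality
holds when the triples are pairwise disjoint, in which case $w$ is called
freely braided, and they established the converse in \cite{7}.
Denoncourt \cite{5} extended these results to all Coxeter groups, with
larger sets of roots in place of some of the triples.

These results leave open how much is lost when the triples overlap. Join
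two of them if they share a root, and let $c(w)$ be the number of
components of the resulting graph. Our main result (Theorem 4.3.2) is
that, in any Coxeter group, the number of commutation classes of $w$ is
at most
$$2^{c(w)}\la^{N(w)-c(w)}.$$
Here $\la=\lim z_k^{1/2^k}=1.6634\ldots$, where $z_0=1$, $z_1=2$ and
$z_{k+1}=z_k^2+z_{k-1}^4$. This is smaller than $2^{N(w)}$ for every $w$
that is not freely braided. It is also optimal up to an absolute
constant: for all $N\geq c\geq1$, some element of a simply laced group
with these statistics has at least $0.7\cdot2^c\la^{N-c}$ classes
(Theorem 5.1.2). In particular, neither $2$ nor $\la$ can be lowered.

In \S3 we describe how two braid relations can interfere. In \S4 we bound
the number of classes by the number of independent sets of a graph, which
we then estimate. The examples are constructed in \S5. There we also
prove a second refinement of the bound $2^{N(w)}$, in which equality
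holds exactly for the maximally clustered elements of Losonczy \cite{10}.

The reduction to independent sets adapts the standard monomial approach
to the Sauer--Shelah lemma (see \cite{1}) and the broken circuit
rewriting of Varchenko and Gelfand \cite{11}. The constant $\la$ is known
from work of Heuberger and Wagner \cite{8} on independent sets in trees
of maximum degree three. There is also a literature on bounds in terms of
length. For the longest element of a symmetric group, those bounds (see
\cite{4}) are far smaller than ours, and we make no claim to improve
them.

\head 2. Preliminaries \endhead

\subhead 2.1 Terminology and notation \endsubhead

Let $(W,S)$ be a Coxeter system with Coxeter matrix $m(s,t)$. Since we
study one element at a time, we may take $S$ to be finite. Let $V$ be the
reflection representation, with simple roots $\a_s$, Coxeter form $B$ and
root system $\Phi=\Phi^+\cup\Phi^-$. Let $\hgt\in V^*$ take the value $1$
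on each simple root, and put $\Phi(w)=\Phi^+\cap w^{-1}(\Phi^-)$.

In a reduced expression $(s_1,\dots,s_n)$ for $w$, the letter $s_i$ {\it
carries} the root $s_n\cdots s_{i+1}(\a_{s_i})$. Reading these roots from
$i=n$ down to $i=1$ lists $\Phi(w)$; such a list is a {\it root sequence}
for $w$. A {\it braid move} replaces a factor $sts\cdots$ of length
$m(s,t)$ by $tst\cdots$. It is {\it short} if $m(s,t)=2$ and {\it long}
otherwise. The classes under short moves are the {\it commutation
classes}, and ${\Cal C}(w)$ denotes the set of commutation classes of
reduced expressions for $w$.

We use the following standard facts \cite{3, 9}.

\item{(a)} Any two reduced expressions for $w$ are related by braid
moves. A word is reduced if and only if braid moves cannot produce two
equal adjacent letters in it (Matsumoto, Tits).

\item{(b)} We have $\Phi(v)\subseteq\Phi(w)$ if and only if $\Phi(v)$
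forms an initial segment of some root sequence for $w$.

\item{(c)} For $J\subseteq S$, the roots in the span of
$\{\a_s:s\in J\}$ are those of the parabolic subgroup $W_J$. If there are
finitely many, then $B$ is positive definite on this span.

\subhead 2.2 Contractible sets \endsubhead

Fix $w\in W$. Consider a braid move on a factor $sts\cdots$ that is
followed by an expression for $v$. The factor carries the images under
$v^{-1}$ of the positive roots of $W_{\{s,t\}}$, with $v^{-1}\a_s$ and
$v^{-1}\a_t$ at the ends. By (c), these are all the positive roots in a
plane. The move reverses this block of the root sequence and fixes the
other entries.

\definition{Definition 2.2.1} A {\it contractible set} of $w$ is a set of
roots reversed by a long braid move in some reduced expression for $w$.
We write ${\Cal I}(w)$ for the collection of these sets and $N(w)$ for
their number. The {\it components} of ${\Cal I}(w)$ are the classes of
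the equivalence relation generated by having a root in common, and $c(w)$
is the number of components.
\enddefinition

In the simply laced case, the contractible sets are the contractible
inversion triples of \cite{6}. The element $w$ is freely braided exactly
when $c(w)=N(w)$.

Distinct contractible sets span distinct planes, so they share at most
one root. The relative order of two roots is changed only by a braid move
in the plane they span. This has two consequences. First, two
nonorthogonal roots that occur in both orders lie in a common
contractible set. Second, each $X\in{\Cal I}(w)$ occurs in exactly two
orders, which are mutually reverse, and the order depends only on the
commutation class. Label the two orders $\pm1$. This defines functions
$\e_X:{\Cal C}(w)\to\{\pm1\}$, and hence a map
$F_w:{\Cal C}(w)\to\{\pm1\}^{{\Cal I}(w)}$.

\proclaim{Proposition 2.2.2 \cite{5, 6}} The map $F_w$ is injective.
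\endproclaim

\demo{Proof} Two root sequences with the same signs order every
nonorthogonal pair alike. If the sequences differ, the first has two
adjacent entries that occur in the opposite order in the second. These
entries are orthogonal, so the letters carrying them commute. Interchange
them, and use induction on the number of pairs ordered differently.
\qed\enddemo

\definition{Definition 2.2.3} A root of $X\in{\Cal I}(w)$ is {\it
exposed} in $X$ if $|X|=3$, or if it is the first or last root of $X$.
Two contractible sets are {\it linked} at $\d$ if $\d$ is exposed in
both. A subset of ${\Cal I}(w)$ is {\it connected} if any two of its
members are joined by a chain of links within the subset.
\enddefinition

Thus each contractible set has at most three exposed roots.

\head 3. Interference of braid relations \endhead

\subhead 3.1 Overlapping braids \endsubhead

A {\it braid} in a word, reduced or not, is a set of letters that can be
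brought together by short moves to form a factor $sts\cdots$ of length
$m=m(s,t)\geq3$. Say that two letters {\it interact} if they are equal or
do not commute. Short moves preserve the relative order of interacting
letters.

An alternating subsequence $x_1,\dots,x_m$ is a braid if and only if the
following condition holds:

\item{$(*)$} for each $i\leq m-2$, the only letter between $x_i$ and
$x_{i+2}$ that interacts with $x_i$ is $x_{i+1}$.

\noindent Indeed, $(*)$ is invariant under short moves, so it is
necessary. If it holds, then $x_1$ can be moved next to $x_2$ and $x_m$
next to $x_{m-1}$, while the extra letters between $x_2$ and $x_{m-1}$
commute with both $s$ and $t$.

\proclaim{Lemma 3.1.1} Let $X$ and $X'$ be braids in the same word.
\item{\rm (i)} If they are disjoint, then $X'$ is still a braid after the
long move at $X$.
\item{\rm (ii)} If they share exactly one letter and $|X|\geq4$, then
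that letter is the first or last of $X$.
\endproclaim

\demo{Proof} For (i), make $X$ a factor. The move replaces it by a factor
in the same two generators, which does not affect $(*)$ for $X'$.

For (ii), let $x$ be the shared letter. We claim that $x$ cannot be
followed by two letters $x',x''$ of one braid and also by a letter $y$ of
the other. Take these to be the next letters in their braids. By $(*)$,
the letter $y$ comes after $x''$. Since $x''$ interacts with both $x$ and
$y$, these two can never be made adjacent, a contradiction. The same
holds with ``preceded'' in place of ``followed''.

Suppose that $x$ is not an end of $X$. By symmetry, we may assume that it
is followed by two letters of $X$. Then $x$ is the last letter of $X'$.
It is therefore preceded by two letters of $X'$ and by one of $X$, which
is impossible. \qed\enddemo

\subhead 3.2 Cells \endsubhead

\definition{Definition 3.2.1} Let $E\subseteq V$ be a three-dimensional
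subspace whose roots form a finite system of type $A_3$, $B_3$ or $H_3$.
Suppose that whenever a plane in $E$ contains at least three positive
roots, these roots form a contractible set of $w$. The collection of
these sets is then called a {\it cell} of $w$.
\enddefinition

Any two members of a cell span $E$, so distinct cells share at most one
member. The three types have the following structure.

A cell of type $A_3$ consists of four triples on six roots. Any two of
the triples meet, and each root lies in exactly two of them.

A cell of type $B_3$ has nine roots and seven members. In the usual
coordinates, there are three sets of size four, in the coordinate planes,
and four triples, in the planes $x_1\pm x_2\pm x_3=0$. Any two members
meet, and each root lies in at most three members. Each set of size four
has an exposed root that lies in two of the triples.

A cell of type $H_3$ has fifteen roots, six members of size five, and ten
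triples. The icosahedral group is transitive on the root lines, so each
root lies in two members of each size. Hence a member of size five meets
all fifteen other members. The intersection graph of the triples is
vertex transitive and cubic on ten vertices, and so it is connected.

In particular, every cell is connected in the sense of Definition 2.2.3.
A cell of type $A_3$ or $B_3$ remains connected when any one member is
removed.

\proclaim{Proposition 3.2.2}
\item{\rm (i)} Suppose that distinct $X,X'\in{\Cal I}(w)$ meet and that
$(\e_X,\e_{X'})$ takes all four values. Then $X$ and $X'$ lie in a cell.
\item{\rm (ii)} If $X,X',X''$ are distinct, pairwise intersecting members
of a cell, then $(\e_X,\e_{X'},\e_{X''})$ omits two opposite values.
\endproclaim

\demo{Proof} Let $\Omega$ be the set of $f\in V^*$ for which there is an
$\eta>0$ with $f(\a)\geq\eta\hgt(\a)$ for all
$\a\in\Phi^+\setminus\Phi(w)$. This is an open convex cone. It contains
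$\hgt\circ v$ whenever $\Phi(v)\subseteq\Phi(w)$, because $v$ is
invertible and $\hgt$ agrees with the $\ell^1$ norm on positive roots.
We need two further properties of $\Omega$.

First, let $\g$ be an entry of a root sequence. Let $\Phi(v)$ be the set
of entries before it, so that $\g=v^{-1}\a_s$ for some $s\in S$. Then
$\hgt\circ v+\hgt\circ sv$ lies in $\Omega$. It is negative on the
entries before $\g$, zero on $\g$, and positive on the entries after
$\g$. We call it the {\it cut} of the sequence at $\g$.

Second, any $f\in\Omega$ is negative on only finitely many positive
roots. If $f(\a_s)<0$, then $f\circ s$ is negative on one fewer. By
repeating this step, we obtain $f=f_0\circ v$ with $v\in W$ and $f_0$
nonnegative on the simple roots. If $f$ vanishes on no root, then the
positive roots on which it is negative form $\Phi(v)$. By (b), this is an
initial segment of a root sequence for $w$.

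To prove (i), let $\g$ be the common root and let $E$ be the span of
$X\cup X'$. Choose $\a\in X$ and $\a'\in X'$ different from $\g$. By
hypothesis, there are cuts at $\g$ with all four sign patterns on
$(\a,\a')$. Some convex combination $f\in\Omega$ of these vanishes on
$\a$, $\a'$ and $\g$, and hence on $E$. Write $f=f_0\circ v$ as above.
The roots killed by $f$ are the images under $v^{-1}$ of the roots of
some $W_J$, and they all lie in $\pm\Phi(w)$. By (c), $\Phi\cap E$ is a
finite root system of rank three. It has two planes containing at least
three positive roots each, so it is irreducible, and thus of type $A_3$,
$B_3$ or $H_3$.

Let $\be,\be'$ be distinct nonorthogonal positive roots in $E$. A small
generic perturbation of $f$ lies in $\Omega$, and can be chosen negative
on either one of them and positive on the other. Thus $\be$ and $\be'$
occur in both orders, so their plane gives a contractible set. Therefore
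$E$ determines a cell.

For (ii), suppose first that the three pairwise intersections are
distinct roots. The three signs specify the relative orders of the three
pairs of these roots, and the two cyclic patterns cannot occur.

Otherwise, all three sets contain a root $\g$. Choose further roots
$\a,\a',\a''$ in them. These are pairwise independent in the plane
$E/{\Bbb R}\g$, so there is a relation
$b\a+b'\a'+b''\a''\in{\Bbb R}\g$ with nonzero coefficients. For a cut $f$
at $\g$, the numbers $bf(\a)$, $b'f(\a')$ and $b''f(\a'')$ can be neither
all positive nor all negative. \qed\enddemo

\subhead 3.3 Components \endsubhead

\proclaim{Proposition 3.3.1} Each component of ${\Cal I}(w)$ is
connected, and the image of $F_w$ is the product of its projections to
the components. The projection to a component with $n$ members has at
least $n+1$ elements.
\endproclaim

\demo{Proof} Let $K$ be a maximal connected subset of ${\Cal I}(w)$.
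Consider a sequence of long moves from a class $C$ to a class $C'$, and
suppose that two successive moves are at $X\notin K$ and $X'\in K$. Both
sets are carried by braids in the intermediate class. They are not
linked, so they are disjoint by Lemma 3.1.1(ii). By Lemma 3.1.1(i) and
Proposition 2.2.2, the two moves may be made in the opposite order with
the same result.

We may therefore make all the moves in $K$ first. This produces a class
that agrees with $C'$ on $K$ and with $C$ elsewhere. Hence the image of
$F_w$ is a product over the maximal connected subsets. If members of two
different such subsets met, they would lie in a cell by Proposition
3.2.2(i), which is impossible because cells are connected. So the maximal
connected subsets are the components.

Finally, follow a sequence of moves that visits every class. Whenever a
member of $K$ is reversed for the first time, a new sign vector on $K$
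appears. \qed\enddemo

\head 4. The statistics $N(w)$ and $c(w)$ \endhead

\subhead 4.1 The graph $\Gamma$ \endsubhead

Given a total order on ${\Cal I}(w)$, we define a graph $\Gamma$ on
${\Cal I}(w)$. Two distinct sets are adjacent if they meet and either

\item{(1)} they lie in no common cell, or

\item{(2)} their common cell has a member that precedes both and meets
both.

\noindent For $U\subseteq{\Cal I}(w)$, let $i(U)$ be the number of
subsets of $U$, including the empty set, that are independent in
$\Gamma$.

\proclaim{Theorem 4.1.1} For every total order on ${\Cal I}(w)$, we have
$|{\Cal C}(w)|\leq i({\Cal I}(w))$.
\endproclaim

\demo{Proof} By Proposition 2.2.2, the squarefree monomials in the $\e_X$
span the space of real functions on ${\Cal C}(w)$. Number the
contractible sets $1,2,\dots$ in order, and let the {\it weight} of a
monomial be the sum of the numbers of its factors.

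For an edge $\{X,X'\}$ of type (1), Proposition 3.2.2(i) gives
$(1\pm\e_X)(1\pm\e_{X'})=0$ for some choice of signs. For an edge of type
(2), with earlier member $Y$, Proposition 3.2.2(ii) gives a relation
$$1\pm\e_X\e_{X'}\pm\e_Y\e_X\pm\e_Y\e_{X'}=0,$$
since three signs $a,b,c$ that are not all equal satisfy $ab+bc+ca=-1$.
Using these relations and $\e_Y^2=1$, we can rewrite any monomial
containing an edge in terms of squarefree monomials of smaller weight.
Hence the monomials indexed by independent sets span. \qed\enddemo

\subhead 4.2 The constant $\la$ \endsubhead

For pairs of positive numbers, define
$$(Z,R)*(Z',R')=(ZZ'+RR',\,ZZ'),\qquad \sigma(\bv)=\bv*\bv.$$
Inequalities, ordinary products and powers of pairs are taken
coordinatewise. The first coordinate $p_k(\bv)$ of $\sigma^k(\bv)$ is a
homogeneous polynomial of degree $2^k$ with nonnegative coefficients.
Since $p_k^2\leq p_{k+1}\leq2p_k^2$ for $k\geq1$, the limit
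$$\|\bv\|=\lim_{k\to\infty}p_k(\bv)^{1/2^k}$$
exists. It is monotone and homogeneous of degree one, and
$\|\sigma(\bv)\|=\|\bv\|^2$. We have $\bu*\bv=\sigma(\sqrt{\bu\bv})$, so
the Cauchy--Schwarz inequality, applied to $p_k$, gives
$$\|\bu*\bv\|\leq\|\bu\|\,\|\bv\|.\tag4.1$$

Put $\bu_k=\sigma^k(1,1)$. Its first coordinate is the number $z_k$ of
\S1, so $\la=\|(1,1)\|$ and $\|\bu_k\|=\la^{2^k}$. The pairs
$\bu_1,\dots,\bu_5$ are
$$(2,1),\quad(5,4),\quad(41,25),\quad(2306,1681),\quad(8143397,5317636).$$
From $\bu_5\geq198619\,\bu_3$ we get $\la^{24}\geq198619$. From
$p_{k+1}\leq2p_k^2$ we get $\la^4\leq2z_2=10$. Thus
$$e^{0.508}<\la<2.\tag4.2$$

Let $g(x)=\|(1+x,1)\|/\la$. Then $g(0)=1$, $g(1/4)=\la^3/4$ and
$g(1)=\la$.

\proclaim{Lemma 4.2.1} The function $\log g$ is concave on $[0,1]$.
\endproclaim

\demo{Proof} Write $y=(1+x)^{-2}$ and $q=x/(1+x)$, so that
$0\leq q\leq1/2$. Since $\sigma(1+x,1)=(1+x)^2(1+y,1)$, the bounded
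function $L=\log(\la g)$ satisfies $L(x)=\log(1+x)+\frac12L(y)$. It is
therefore the uniform limit of the functions given by $L_0=0$ and
$L_{k+1}(x)=\log(1+x)+\frac12L_k(y)$.

Put $a_k=xL_k'$ and $b_k=xa_k'$. Differentiation gives
$$a_{k+1}(x)=q(1-a_k(y)),\qquad
b_{k+1}(x)=q(1-q)(1-a_k(y))+2q^2b_k(y).$$
We claim that $0\leq a_k\leq1$, $b_k\leq a_k$ and $a_k+2b_k\leq1$. These
hold for $k=0$, and the first clearly passes from $k$ to $k+1$. The third
inequality for $k$ gives the second for $k+1$. The second inequality for
$k$ gives
$$a_{k+1}(x)+2b_{k+1}(x)\leq(3q-2q^2)+(6q^2-3q)a_k(y)\leq1.$$
This proves the claim, and so $x^2L_k''=b_k-a_k\leq0$. \qed\enddemo

Call $(Z,R)$ an {\it $n$-pair} if $Z/2\leq R\leq Z$ and
$\|(Z,R)\|\leq\la^{n+1}$. Its {\it ratio} is $r=R/Z$. For example,
$(\la^n,\la^n)$ is an $n$-pair.

\proclaim{Lemma 4.2.2}
\item{\rm (i)} An $n$-pair satisfies $Z\leq2\la^{n-1}$.
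\item{\rm (ii)} An $n$-pair satisfies
$Z\leq\la^{n+1/2}\exp(-0.004-r^2/4)$.
\item{\rm (iii)} For $1\leq j\leq k$, let $(Z_j,R_j)$ be an $n_j$-pair
and $(Z'_j,R'_j)$ an $n'_j$-pair. Put $M=\prod Z_jZ'_j$,
$x=\sum r_jr'_j$ and $n=\sum(n_j+n'_j+1)$. Then
$M\cdot(1+x,\,\max\{1,(1+x)/2\})$ is an $n$-pair.
\endproclaim

\demo{Proof} Part (i) follows from $(Z,R)\geq\frac Z2(2,1)$.

By (4.2), the inequality $\log g(x)\geq0.008+x/2$ holds at $x=1/4$ and at
$x=1$. By concavity, it holds between them. Since
$\|(Z,R)\|^2=Z^2\la g(r^2)$, part (ii) follows.

For (iii), put $x_j=r_jr'_j$. By (4.1), we have
$Z_jZ'_j\,g(x_j)\leq\la^{n_j+n'_j+1}$, so $M\prod g(x_j)\leq\la^n$. If
$x\leq1$, then concavity and $g(0)=1$ give $g(x)\leq\prod g(x_j)$, as
required. Concavity also gives $g(x_j)\geq\la^{x_j}$. So if $x>1$, then,
because $\log\la>1/2$,
$$\left\|\left(1+x,\tfrac{1+x}2\right)\right\|
=\la^2\,\tfrac{1+x}2\leq\la^{1+x}\leq\la\prod g(x_j).$$
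This completes the proof. \qed\enddemo

\proclaim{Lemma 4.2.3} Let $x_1,x_2,x_3,y_1,y_2,y_3\in[1/2,1]$, and let
$\Sigma$ be the sum of their squares. Then
$$1+x_1y_2y_3+y_1x_2y_3+y_1y_2x_3\leq\exp(0.024+\Sigma/4).$$
\endproclaim

\demo{Proof} Put $a=\sum x_i^2$, $b=\sum y_i^2$ and $t=\sqrt\Sigma>1$. By
Cauchy--Schwarz, the left side is at most $1+b\sqrt{a/3}$, which is at
most $1+2t^3/9$. The derivative of $\log(1+2t^3/9)-t^2/4$ has the sign of
$-(2t^3-12t+9)$. Its maximum on $t\geq1$ therefore occurs at the root
$t_0\in(1.908,1.909)$ of this cubic. The value there is
$\log(4t_0/3)-t_0^2/4$, which is less than $\log2.544-0.91<0.024$.
\qed\enddemo

\subhead 4.3 The upper bound \endsubhead

We now construct an order on ${\Cal I}(w)$ for which $\Gamma$ has few
independent sets. Suppose that an initial segment $D$ of the order has
been chosen. A cell is {\it spent} if one of its members lies in $D$ and
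meets all the others. Thus a cell of type $A_3$ or $B_3$ is spent as soon
as it has a member in $D$. Two intersecting sets outside $D$ that do not
lie in a common unspent cell will be adjacent, however the order is
continued.

Let $U$ be disjoint from $D$. We call $U$ {\it closed} if it contains
every unspent cell that has two members in $U$. We call $U$ {\it rich} if
it contains exactly three members of some cell of type $A_3$, or at least
six members of some cell of type $B_3$. When $U$ is listed immediately
after $D$, the edges within $U$ do not depend on the rest of the order.

\proclaim{Lemma 4.3.1} Suppose that all cells of type $H_3$ are spent.
Let $U$ be closed and connected, with $n\geq1$ members.
\item{\rm (i)} If $U$ is rich, it can be listed immediately after $D$ so
that $i(U)\leq\la^n$.
\item{\rm (ii)} Suppose that $U$ is not rich and that $\g$ is exposed in
some member of $U$. Then $U$ can be listed immediately after $D$ so that,
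for some $n$-pair $(Z,R)$, we have $i(U)\leq Z$ and
$i(\{X\in U:\g\notin X\})\leq R$.
\endproclaim

\demo{Proof} We prove both parts together, for all $D$, by induction on
$n$.

{\it Step 1: the members to be listed first.} We choose a nonempty subset
$P\subseteq U$ and a set $\Delta$ of roots.

In case (i), take a cell $Q_0$ that makes $U$ rich. Let $P=Q_0\cap U$,
and let $\Delta$ consist of the six or nine roots of $Q_0$.

In case (ii), divide $U$ into {\it branches}, two members being in the
same branch if they are joined in $U$ by links at roots other than $\g$.
Each branch has a member in which $\g$ is exposed. Let $P$ consist of one
such member from each branch, and let $\Delta$ consist of their exposed
roots other than $\g$.

In case (ii), no unspent cell contains two members of $P$. Such a cell
would lie in $U$, and it would be of type $A_3$ because $U$ is not rich.
A third member of the cell would then link the two at roots other than
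$\g$. In particular, $P$ is a clique of $\Gamma$ in this case.

In both cases, each maximal connected subset of $U\setminus P$ is linked
to a member of $P$ at some $\d\in\Delta$. Choose one such $\d$, and call
the subset $U_\d$. Different subsets receive different roots, since they
would otherwise be linked to each other. Put $U_\d=\emptyset$ for the
remaining $\d\in\Delta$, and let $n_\d=|U_\d|$. We list $P$ first, in any
order, and then the sets $U_\d$ one after another.

{\it Step 2: applying the inductive hypothesis.} Each $U_\d$ is closed
when its turn comes. Indeed, a cell that is still unspent and has two
members in $U_\d$ lies in $U$, avoids $P$, and is connected.

We claim that if $U_\d$ is not rich, then each $X\in P$ is adjacent to
every $X'\in U_\d$ that it meets. Otherwise, $X$ and $X'$ lie in a cell
$Q$ that is unspent relative to $D$, so that $Q\subseteq U$. We have
$Q\cap P=\{X\}$: in case (i) because $Q\neq Q_0$, and in case (ii) by
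Step 1. The connected set $Q\setminus\{X\}$ then lies in $U_\d$ and makes
it rich, a contradiction.

If $U_\d$ is empty or rich, put $Z_\d=R_\d=\la^{n_\d}$, ordering it by
(i) in the latter case. Otherwise, order it by (ii), applied with the
root $\d$, and let $(Z_\d,R_\d)$ be the resulting pair. In every case we
have an $n_\d$-pair with $i(U_\d)\leq Z_\d$. By the claim, if
$\d\in X\in P$, then at most $R_\d$ independent subsets of $U_\d$ remain
independent when $X$ is added.

Put $r_\d=R_\d/Z_\d$, $M=\prod_{\d\in\Delta}Z_\d$ and
$r_X=\prod_{\d\in X\cap\Delta}r_\d$. Then $i(U\setminus P)\leq M$, and
for any clique $P'\subseteq P$ we have
$$i(U)\leq2^{|P\setminus P'|}M\Bigl(1+\sum_{X\in P'}r_X\Bigr).\tag4.3$$

{\it Step 3: case} (ii). Take $P'=P$. The members of $P$ meet only in
$\g$, so the sets $X\cap\Delta$ partition $\Delta$ into parts of size one
or two. Pad each part of size one with the $0$-pair $(1,1)$. Lemma
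4.2.2(iii) now supplies the required $n$-pair, because every member of
$P$ contains $\g$.

{\it Step 4: case} (i). Let $\Sigma=\sum_{\d\in\Delta}r_\d^2$.

Suppose that $Q_0$ is of type $A_3$. It is not contained in $U$, so it is
spent and $P$ is a clique. Three of its roots lie in one member of $P$
each, and the other three lie in two members each. Lemma 4.2.3 gives
$1+\sum r_X\leq\exp(0.024+\Sigma/4)$. Since $\sum n_\d=n-3$, Lemma
4.2.2(ii) gives $M\leq\la^n\exp(-0.024-\Sigma/4)$. Hence $i(U)\leq\la^n$
by (4.3).

Suppose that $Q_0$ is of type $B_3$. If $|P|=6$, then the remaining
member of $Q_0$ lies in $D$. So whether $|P|$ is $6$ or $7$, the last six
members of $P$ form a clique $P'$. By the arithmetic--geometric mean
inequality, $r_X$ is at most the mean of $r_\d^2$ over $\d\in X$. Each
root lies in at most three members, each member has at least three roots,
and $r_\d^2\geq1/4$. Therefore
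$$1+\sum_{X\in P'}r_X
\leq1+\frac64+\sum_{\d\in\Delta}\Bigl(r_\d^2-\frac14\Bigr)
=\Sigma+\frac14\leq4e^{\Sigma/4-15/16}<\la e^{\Sigma/4}.$$
Lemma 4.2.2(ii) gives $M\leq\la^{n-|P|+9/2}e^{-\Sigma/4}$. By (4.3), we
get $i(U)\leq\la^{n-1/2}$ if $|P|=6$, and $i(U)\leq2\la^{n-3/2}$ if
$|P|=7$. Both are less than $\la^n$ by (4.2). \qed\enddemo

\proclaim{Theorem 4.3.2} Every element $w$ of a Coxeter group has at most
$$2^{c(w)}\la^{N(w)-c(w)}$$
commutation classes.
\endproclaim

\demo{Proof} Choose a maximal family of cells of type $H_3$, no two of
which share a member of size five. Let $D_0$ consist of their members of
size five, and list $D_0$ first. By maximality, every cell of type $H_3$
is now spent. Of the six sets contributed by a chosen cell, the last five
form a clique. These six sets therefore have at most $12<\la^6$
independent subsets.

Let $K$ be a component of ${\Cal I}(w)$. It is connected by Proposition
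3.3.1. The set $U=K\setminus D_0$ is nonempty and still connected,
because a member of $D_0$ in a chain of links can be replaced by a chain
of triples from its cell. Unspent cells are connected and avoid $D_0$, so
$U$ is closed.

List the sets $U$ in turn, using Lemma 4.3.1. By that lemma and Lemma
4.2.2(i), each satisfies $i(U)\leq2\la^{|U|-1}$. Hence
$i(K)\leq2\la^{|K|-1}$. Multiply over the components and apply Theorem
4.1.1. \qed\enddemo

Since $\la<2$, Theorem 4.3.2 and Proposition 3.3.1 recover the result of
\cite{5, 6, 7} that $w$ has $2^{N(w)}$ classes exactly when it is freely
braided.

\head 5. Simply laced type \endhead

\subhead 5.1 Sharpness of the bound \endsubhead

For a tree $\tau$, let $i(\tau)$ be its number of independent sets. The
words attached to paths in the next proof are of the kind that give rise
to Fibonacci cubes in \cite{2}.

\proclaim{Proposition 5.1.1} Let $\tau$ be a tree with $N\geq1$ vertices,
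each of degree at most three. Then some element $w$ of a simply laced
Coxeter group satisfies $N(w)=N$, $c(w)=1$ and $|{\Cal C}(w)|=i(\tau)$.
\endproclaim

\demo{Proof} Root $\tau$ and work downwards, matching each vertex of
degree three that is not yet matched with one of its children. Deleting
the matching edges leaves a disjoint union of paths.

Take a generator $s_\pi$ for each path $\pi$ and a generator $t_x$ for
each vertex $x$, identifying $t_x$ with $t_y$ when $x$ and $y$ are
matched. Put $m(s_\pi,t_x)=3$ for $x\in\pi$, and let all other pairs of
distinct generators commute. To the path $\pi=(x_1,\dots,x_k)$ attach the
word
$$\bs_\pi=s_\pi\,t_{x_1}\,s_\pi\,t_{x_2}\,s_\pi\cdots t_{x_k}\,s_\pi.$$
As $\tau$ is a tree, the $t_{x_j}$ are distinct. Moreover, the paths can
be ordered so that each word after the first shares exactly one generator
with the earlier ones. Starting from the first word, substitute each new
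word for its shared letter. This produces a word $\bs$ whose restriction
to the generators of $\bs_\pi$ is $\bs_\pi$, for every $\pi$.

By $(*)$, each vertex $x\in\pi$ gives a braid $T_x=s_\pi t_xs_\pi$ in
$\bs$. Two of these braids meet exactly when their vertices are adjacent
in $\tau$. Given an independent set $I$, Lemma 3.1.1(i) allows us to make
the long moves at all $T_x$ with $x\in I$. Up to commutation, the effect
on $\bs_\pi$ is to replace $s_\pi t_xs_\pi$ by $t_xs_\pi t_x$ if
$x\in I$, and to double $t_x$ if $x$ is matched to a vertex of $I$. Every
noncommuting pair of generators occurs in some $\bs_\pi$, so these
restrictions determine a commutation class $C_I$. Distinct sets $I$ give
distinct classes.

Consider two successive occurrences of a generator in a word of $C_I$.
If the generator is some $t_x$, they are the ends of one of the reversed
braids. Suppose that it is $s_\pi$. If either occurrence is the middle of
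a reversed braid, then at least two letters that do not commute with
$s_\pi$ lie between them. Otherwise, they are the original ends of some
$T_x$, and neither $x$ nor its neighbours in $\pi$ lie in $I$. They then
enclose two copies of $t_x$ if $x$ is matched to a vertex of $I$, and one
copy if not.

It follows that no word in $C_I$ has equal adjacent letters. It also
follows that the only long moves available are at those $T_x$ for which
adding $x$ to $I$, or removing it, gives an independent set. Thus the
union of the $C_I$ is closed under braid moves. By fact (a) of \S2.1, it
is the set of reduced expressions for an element $w$. The contractible
sets of $w$ are the triples of roots carried by the $T_x$, and their
intersection graph is $\tau$. \qed\enddemo

\proclaim{Theorem 5.1.2} For all integers $N\geq c\geq1$, there is an
element $w$ of a simply laced Coxeter group with $N(w)=N$, $c(w)=c$ and
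$$|{\Cal C}(w)|\geq0.7\cdot2^c\la^{N-c}.$$
\endproclaim

\demo{Proof} Taking a direct product with the longest element of type
$A_2$ raises both $N$ and $c$ by one and doubles the number of classes.
We may therefore assume that $c=1$.

We define a rooted tree $\tau_n$ with $n-1$ vertices. The tree $\tau_1$
is empty. For $2^h\leq n\leq2^{h+1}$ with $h\geq1$, write $n=a+b$, where
$a,b\in[2^{h-1},2^h]$ and $a$ is a power of two. Let $\tau_n$ consist of
a root with subtrees $\tau_a$ and $\tau_b$. All degrees are at most
three. Let $\bv_n$ be the pair formed by $i(\tau_n)$ and the number of
independent sets avoiding the root. Then $\bv_1=(1,1)$,
$\bv_n=\bv_a*\bv_b$ and $\bv_{2^h}=\bu_h$.

Let $\rho_h$ be the ratio of $\bu_h$, so that
$\rho_{h+1}=1/(1+\rho_h^2)$. Put $d_h=|\log(\rho_{h+1}/\rho_h)|$ and
$\theta_h=\exp(-\frac18\sum_{j<h}d_j^2)$. We claim that
$$\bv_n\geq\theta_h\,\bu_h^{1-t}\,\bu_{h+1}^{t}
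\qquad\text{for }n=2^h(1+t),\quad0\leq t\leq1.$$
This is clear for $h=0$. For $h\geq1$, induction and the choice of $a$
give $\bv_a\bv_b\geq\theta_{h-1}\bu_{h-1}^{2(1-t)}\bu_h^{2t}$. The second
derivative of $\log(1+e^{2y})$ is at most $1$, so
$$1+\rho_{h-1}^{2(1-t)}\rho_h^{2t}\geq
e^{-d_{h-1}^2/8}\,(1+\rho_{h-1}^2)^{1-t}(1+\rho_h^2)^t.$$
The claim follows from these two inequalities and the definition of $*$.

We have $d_0=\log2$ and $d_1=\log(8/5)$. For $h\geq1$, the ratio $\rho_h$
lies in $[1/2,4/5]$, and the mean value theorem gives
$d_{h+1}\leq\frac{32}{41}d_h$. Hence $\sum d_h^2<1.05$ and
$\theta_h>0.87$. Also $\bu_h\leq z_h\cdot(1,1)$, so
$z_h\geq\la^{2^h-1}$. Therefore
$$i(\tau_{N+1})\geq0.87\,\la^N>0.7\cdot2\la^{N-1},$$
and Proposition 5.1.1 completes the proof. \qed\enddemo

\remark{Remark 5.1.3} We have not determined the exact maximum for each
pair $(N,c)$. The Coxeter graphs used above vary with $N$, and we do not
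know the best constant in place of $\la$ for type $A$ alone.
\endremark

\subhead 5.2 Maximally clustered elements \endsubhead

Let $W$ be simply laced. Each contractible set then has the form
$\{\a,\a+\be,\be\}$, and $\a+\be$ is called its highest root. An element
is {\it maximally clustered} \cite{10} if any two intersecting
contractible triples have the same highest root. Let $N_\g(w)$ be the
number of contractible triples of $w$ with highest root $\g$. These
numbers sum to $N(w)$, so the following bound never exceeds $2^{N(w)}$.

\proclaim{Theorem 5.2.1} An element $w$ of a simply laced Coxeter group
has at most $\prod_{\g\in\Phi(w)}(1+N_\g(w))$ commutation classes.
Equality holds if and only if $w$ is maximally clustered.
\endproclaim

\demo{Proof} Order the triples by the heights of their highest roots,
breaking ties arbitrarily. Every cell is of type $A_3$. If its simple
roots are $\be_1,\be_2,\be_3$, then the highest roots of its triples are
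$\be_1+\be_2$, $\be_2+\be_3$ and, twice, $\be_1+\be_2+\be_3$. So two
triples with the same highest root either lie in no common cell or come
last in their cell. In both cases they are adjacent. Thus $\Gamma$
contains a spanning disjoint union of cliques of sizes $N_\g(w)$, and
Theorem 4.1.1 gives the bound.

Suppose that two triples with different highest roots meet. If they lie
in no common cell, they are adjacent. If they lie in a cell, its last
three members are pairwise adjacent and do not all have the same highest
root. Either way, $\Gamma$ has an edge joining two of the cliques, and
the inequality is strict.

If $w$ is maximally clustered, then the nonempty cliques are the
components of ${\Cal I}(w)$, and Proposition 3.3.1 gives the reverse
inequality. \qed\enddemo

\head References \endhead

\item{[1]} R.P. Anstee, L. R\'onyai and A. Sali, {\it Shattering news},
Graphs Combin. {\bf 18} (2002), 59--73.

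\item{[2]} F. Awik, J. Breland, Q. Cadman and D.C. Ernst, {\it Braid
graphs in simply-laced triangle-free Coxeter systems are partial cubes},
European J. Combin. {\bf 118} (2024).

\item{[3]} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter
Groups}, Springer, New York, 2005.

\item{[4]} J. Dallant, {\it Improved bound on the number of pseudoline
arrangements via the Zone Theorem}, arXiv:2502.20909.

\item{[5]} H. Denoncourt, {\it Some combinatorial models for reduced
expressions in Coxeter groups}, Ph.D. thesis, arXiv:1104.3533.

\item{[6]} R.M. Green and J. Losonczy, {\it Freely braided elements in
Coxeter groups}, Ann. Comb. {\bf 6} (2002), 337--348.

\item{[7]} R.M. Green and J. Losonczy, {\it Freely braided elements in
Coxeter groups, II}, Adv. in Appl. Math. {\bf 33} (2004), 26--39.

\item{[8]} C. Heuberger and S. Wagner, {\it Asymptotics of the extremal
values of certain graph parameters in trees with bounded degree}, Publ.
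Math. Debrecen {\bf 77} (2010), 347--367.

\item{[9]} J.E. Humphreys, {\it Reflection Groups and Coxeter Groups},
Cambridge University Press, Cambridge, 1990.

\item{[10]} J. Losonczy, {\it Maximally clustered elements and Schubert
varieties}, Ann. Comb. {\bf 11} (2007), 195--212.

\item{[11]} A.N. Varchenko and I.M. Gelfand, {\it Heaviside functions of
a configuration of hyperplanes}, Funct. Anal. Appl. {\bf 21} (1987),
255--270.

\enddocument
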